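# Multivariate density estimation under conditional independence: minimax rates, sup-norm loss and adaptation to the graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the minimax rate, under sup-norm loss, for estimating a density on $\mathbb R^d$ that is Markov with respect to an arbitrary undirected graph and has arbitrary anisotropic Hölder smoothness. We assume neither positivity of the density nor regularity of its clique factors. For a connected graph with clique number $\omega$ and isotropic smoothness $\beta$, the rate is $(\ln n/n)^{\beta/(\beta+\max(\beta+\omega,d))}$. Thus the clique number replaces the dimension if and only if $d\le\beta+\omega$. For compactly supported densities that factorize over the cliques, we also find the minimax exponent under every $\mathbb L_p$-loss. Finally, we construct an estimator that attains the sup-norm rate without knowing the graph or the smoothness. For smoothness above two, this last result requires a flatness condition near the zeros of the density.

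## 1. Introduction

We observe independent random vectors $X_1,\dots,X_n$ in $\mathbb R^d$ with a common density $f$. For $1\le p\le\infty$ and a fixed $q\ge1$, the risk of an estimator $\widetilde f$ is
$$
R_{n,p}(\widetilde f,f)=\big(\mathbb E_f\|\widetilde f-f\|_p^q\big)^{1/q}.
$$
Our main interest is in $p=\infty$. Throughout, $n\ge3$ and $\nu=\ln n/n$.

On an isotropic Hölder class of smoothness $\beta$, the best sup-norm risk is of order $\nu^{\beta/(2\beta+d)}$. Lepski (2013) proved that if the coordinates split into independent groups, then $d$ can be replaced by the size of the largest group, even when the groups are unknown. Most structured models, beginning with Markov chains, contain no independent groups. Their structure consists of *conditional* independences. We determine how much this structure improves the accuracy of estimation.

**Conditional independence structure.** A *structure* is a family $\mathcal C$ of subsets of $\{1,\dots,d\}$ that contains the singletons and is closed under taking subsets. Its *components* are the connected components of the graph whose edges are the two-element members of $\mathcal C$. The main example is the family of cliques of a graph. A density *factorizes* over $\mathcal C$ if
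$$
f(x)=\prod_{S\in\mathcal C}\psi_S(x_S)\qquad\forall x\in\mathbb R^d, \tag{1.1}
$$
where the $\psi_S$ are arbitrary nonnegative measurable functions.

A Markov density with zeros need not factorize (Lauritzen, 1996, Chapter 3), so we also use a weaker condition. For $x,y\in\mathbb R^d$, let $z_S$ be the point that agrees with $x$ on $S$ and with $y$ elsewhere. The condition is that, whenever $f$ is positive at all the points $z_S$,
$$
\sum_{S\subseteq T}(-1)^{|T\setminus S|}\ln f(z_S)=0\qquad\forall T\notin\mathcal C. \tag{1.2}
$$
Clearly (1.1) implies (1.2).

Suppose that $f$ is continuous and has the global Markov property for a graph. Then $f$ is the product of its marginals on the components. It also satisfies (1.2) for the cliques. Indeed, a set $T$ that is not a clique contains two non-adjacent vertices. They are independent given all other coordinates, so the mixed difference of $\ln f$ in these two variables vanishes.

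For a connected graph with clique number $\omega$ and isotropic smoothness $\beta$, we obtain the minimax exponent
$$
\min\left\{\frac{\beta}{2\beta+\omega},\ \frac{\beta+(d-\omega)/p}{\beta+d}\right\}. \tag{1.3}
$$
The first term is the exponent of an $\omega$-dimensional problem. The second term has no counterpart under independence. For a Lipschitz Markov chain of length $d\ge3$, it gives the sup-norm rate $\nu^{1/(d+1)}$. The rate with no structure at all is $\nu^{1/(d+2)}$.

We mention only the closest earlier work. The results of Lepski (2013) were extended to $\mathbb L_p$-losses by Rebelles (2015). Lepski and Rebelles (2020) treated pointwise estimation under an unknown rotation of the plane. Stone (1994) obtained $\mathbb L_2$-rates for log-densities that are sums of smooth functions of few variables. Forests and trees were studied by Liu et al. (2011) and Györfi, Kontorovich and Weiss (2023).

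For general graphs and Lipschitz densities, Vandermeulen, Tai and Aragam (2024a) bounded the $\mathbb L_1$-risk in terms of a parameter called resilience. In (2024b) they obtained the $\mathbb L_1$-rate $n^{-1/(2+\omega)}$, up to logarithms, for densities bounded away from zero. Bos and Schmidt-Hieber (2023), Kwon et al. (2025) and Dai et al. (2025) study integrated losses for products of smooth factors. To our knowledge, neither the sup-norm rate on the Markov class nor the second regime in (1.3) has been identified before.

**Organization of the paper.** Section 2 presents a selection procedure and the minimax rates. Section 3 treats adaptation to the structure and the smoothness together. The theorems are proved in Section 4, and the technical lemmas in the Appendix.

## 2. Minimax estimation

Fix an integer $\mathfrak b\ge1$, as large as desired. Let $\beta\in(0,\mathfrak b]^d$ and $L\ge1$, and put
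$$
m_i=\lceil\beta_i\rceil-1,\qquad w_i=1/\beta_i,\qquad w(S)=\sum_{i\in S}w_i .
$$
A function $g$ belongs to the Hölder class $\mathbb H(\beta,L)$ if $\|g\|_\infty\le L$ and, for all $i,x,t$,
$$
|\partial_i^{m_i}g(x+te_i)-\partial_i^{m_i}g(x)|\le L|t|^{\beta_i-m_i}.
$$
Densities in this class are uniformly continuous and tend to zero at infinity.

**Definition 1.** The class $\mathbf M(\mathcal C,\beta,L)$ consists of the densities that satisfy (1.2) and have the form $f(x)=\prod_Af_A(x_A)$. Here $A$ runs over the components of $\mathcal C$, and $f_A\in\mathbb H(\beta_A,L)$ is a density. The subclass $\mathbf F(\mathcal C,\beta,L)$ consists of those that satisfy (1.1) and are supported in $[0,1]^d$.

For a component $A$, let $\rho_A=\max\{w(S):S\in\mathcal C,\ S\subseteq A\}$. Define
$$
\alpha_p=\min_A\ \min\left\{\frac1{2+\rho_A},\ \frac{1+(w(A)-\rho_A)/p}{1+w(A)}\right\}.
$$
In particular,
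$$
\alpha_\infty=\frac1{\max(2+\rho,\,1+\sigma)},\qquad \rho=\max_A\rho_A,\quad \sigma=\max_Aw(A).
$$

### 2.1. Selection procedure

Let $P_n$ be the empirical measure and let $P_g(E)=\int_Eg$. For a family $\mathcal S$ of Borel sets, let $\mathfrak s_{\mathcal S}(k)$ be the largest number of subsets that $\mathcal S$ cuts out of $k$ points. Put
$$
t_n(\mathcal S)=2\sqrt{\frac{\ln\big(8\,\mathfrak s_{\mathcal S}(2n)\big)+3q\ln n}{n}} .
$$
We say that a density $g$ *fits* $\mathcal S$ if
$$
\sup_{E\in\mathcal S}\Big|\sqrt{P_n(E)}-\sqrt{P_g(E)}\Big|<2t_n(\mathcal S).
$$

Each marginal $f_A$ is estimated from the coordinates in $A$. For $r\in\{w(S):\emptyset\ne S\subseteq A\}$, put $\mathcal C_r=\{S\subseteq A:w(S)\le r\}$. Let $\mathbf M_r$ be the set of densities in $\mathbb H(\beta_A,L)$ that satisfy (1.2) for $\mathcal C_r$. Let $\mathbf F_r$ be the subset of those that factorize over $\mathcal C_r$ and are supported in $[0,1]^A$. Both classes increase with $r$.

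We use two kinds of test sets in $\mathbb R^A$.

* The family $\mathcal S_0$ consists of the intersections of at most $2^d+2d+2$ sets $\{\Pi\ge0\}$, where $\Pi$ is a polynomial of degree at most $d\mathfrak b$. It has finite Vapnik–Chervonenkis dimension, so $t_n^2(\mathcal S_0)\le C\nu$.
* Put $\varepsilon_j=2^j/n$ for $0\le j\le J=\lceil\log_2(nL)\rceil$. The family $\mathcal S_{r,j}$ consists of the sets
$$
\{x\in[0,1]^A:\ \phi(x)-\phi'(x)\ge3\varepsilon_j,\ \phi(x)\le2\varepsilon_k\},\qquad j\le k\le J,
$$
where $\phi,\phi'$ run over a smallest $\varepsilon_j$-net of $\mathbf F_r$ in sup-norm.

For $p=\infty$, find the smallest $r$ for which some member of $\mathbf M_r$ fits $\mathcal S_0$, and let $\widehat f_A$ be such a member. For $p<\infty$, use the classes $\mathbf F_r$ instead, and require a fit to $\mathcal S_0$ and to all the families $\mathcal S_{r',j}$. If there is no candidate, put $\widehat f_A=0$. The final estimator is
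$$
\widehat f(x)=\prod_A\widehat f_A(x_A).
$$
It uses $\beta$, $L$ and the components, but not the structure inside the components. Choosing the simplest function that passes a system of local tests goes back to Nemirovski (1985). The sets in $\mathcal S_{r,j}$ are localized versions of those of Yatracos (1985).

**Existence and measurability.** We take the probability space to be complete, so that the suprema above are measurable. Since $|\sqrt{P_g(E)}-\sqrt{P_{g'}(E)}|\le\|g-g'\|_1^{1/2}$, fitting finitely many families is an open condition in $\mathbb L_1$. We may therefore fix an $\mathbb L_1$-dense sequence in each class and select its first fitting term.

### 2.2. Main result

In the next two theorems, the constants $c,C>0$ depend only on $d,\mathfrak b,\beta,L,p,q$.

**Theorem 1.** *For every structure $\mathcal C$, every $\beta\in(0,\mathfrak b]^d$ and every $L\ge1$,*
$$
\sup_{f\in\mathbf M(\mathcal C,\beta,L)}R_{n,\infty}(\widehat f,f)\le C\Big(\frac{\ln n}{n}\Big)^{\alpha_\infty}.
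$$
*For $1\le p<\infty$,*
$$
\sup_{f\in\mathbf F(\mathcal C,\beta,L)}R_{n,p}(\widehat f,f)\le Cn^{-\alpha_p}(\ln n)^{3/2}.
$$

**Theorem 2.** *There is $L_0=L_0(d,\mathfrak b,\beta)$ such that, for every $\mathcal C$, every $L\ge L_0$ and all large $n$,*
$$
\inf_{\widetilde f}\sup_{f\in\mathbf F(\mathcal C,\beta,L)}R_{n,p}(\widetilde f,f)\ge
\begin{cases}c\,(\ln n/n)^{\alpha_\infty},&p=\infty,\\ c\,n^{-\alpha_p},&1\le p<\infty.\end{cases}
$$

**Discussion.** The two theorems give the sup-norm rate, up to constants, on every class between $\mathbf F$ and $\mathbf M$. This includes the Markov class of any graph. If the graph is a disjoint union of cliques, then $\rho=\sigma$, and we recover the rate of Lepski (2013) for Hölder classes. For finite $p$ the theorems determine the exponent, but leave a logarithmic gap. On a chordal graph the Markov property implies factorization (Lauritzen, 1996), so the finite-$p$ result covers trees and Markov chains of any order.

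In the isotropic connected case, the second term of (1.3) is the smaller one exactly when
$$
d>\beta+\omega\qquad\text{and}\qquad p>\Big(2+\frac\omega\beta\Big)\frac{d-\omega}{d-\omega-\beta}.
$$
As $d\to\infty$, the exponent tends to $\min\{\beta/(2\beta+\omega),\,1/p\}$. Thus, for factorizing densities with bounded cliques, the exponent stays away from zero for every finite $p$, but not for $p=\infty$.

The second regime comes from small clusters. In a connected graph, the value of one coordinate can confine all the others to short intervals. The corresponding part of a clique factor is then seen in very few observations. The exponent $\beta/(\beta+d)$ appears in Patschkowski and Rohde (2016) as an improved pointwise rate in regions of low density. Under conditional independence it can become the slowest rate in the problem.

**Remark 1.** The loss is confined to regions where the density is small. For a connected structure, Proposition 1 below shows that $\widehat f$ has the clique rate $\nu^{1/(2+\rho)}$ uniformly on $\{f\ge a\}$, for each fixed $a>0$.

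## 3. Adaptive estimation

We now suppose that $\vartheta=(\mathcal C,\beta,L)$ is entirely unknown, including the components of $\mathcal C$. Only $\mathfrak b$ is fixed in advance.

**Definition 2.** The class $\mathbf M^\flat(\vartheta)$ consists of the densities in $\mathbf M(\vartheta)$ such that, for every component $A$,
$$
|\partial_i^kf_A|\le Lf_A^{\,1-k/\beta_i},\qquad i\in A,\quad 1\le k\le m_i. \tag{3.1}
$$

This is a coordinatewise form of the flatness condition of Ray and Schmidt-Hieber (2017). It is empty for $\beta_i\le1$. For $1<\beta_i\le2$ it holds with $2L$ in place of $L$: take $t=\pm f_A^{1/\beta_i}$ in the inequality $0\le f_A+t\,\partial_if_A+L|t|^{\beta_i}$, and note that $\partial_if_A=0$ at the zeros of $f_A$. Hence
$$
\mathbf M(\mathcal C,\beta,L)\subseteq\mathbf M^\flat(\mathcal C,\beta,2L)\qquad\text{for }\beta\in(0,2]^d .
$$
For larger $\beta$ the condition is a restriction. It holds for Gaussian densities, for example, and it allows zeros of high order.

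A *box* is a product of compact intervals. Let $\mathcal B$ be the family of boxes in $\mathbb R^d$, and put $\varphi_n(\vartheta)=\nu^{\alpha_\infty}$. Let $\Lambda(\vartheta)\ge1$ be the constant of Proposition 2 below. For $j\in\mathbb Z$, let $\mathbf G_j$ be the union of the classes $\mathbf M^\flat(\vartheta)$ with $\Lambda(\vartheta)\varphi_n(\vartheta)\le2^j$. This union is empty when $2^j<\nu$.

Find the smallest $j$ for which some $g\in\mathbf G_j$ fits $\mathcal B$. Select such a $g$ as in Section 2.1, and put $f^*=\min(g,n)$. If there is no candidate, put $f^*=0$.

**Theorem 3.** *For every structure $\mathcal C$, every $\beta\in(0,\mathfrak b]^d$ and every $L\ge1$,*
$$
\limsup_{n\to\infty}\ \varphi_n^{-1}(\vartheta)\sup_{f\in\mathbf M^\flat(\vartheta)}R_{n,\infty}(f^*,f)<\infty .
$$
*For $L\ge L_0$, the minimax rate on $\mathbf M^\flat(\vartheta)$ is $\varphi_n(\vartheta)$.*

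Thus adaptation costs only a constant factor. For smoothness up to two, this holds on the full classes $\mathbf M(\vartheta)$. Above two, we do not know whether joint adaptation is possible without (3.1). Theorems 1 and 2 do not assume (3.1).

## 4. Proofs

We write $|E|$ for the Lebesgue measure of $E$. Constants $c,C$ may change from line to line.

### 4.1. Auxiliary results

The relative deviation inequalities of Vapnik and Chervonenkis (see Boucheron, Bousquet and Lugosi, 2005, Theorem 5.1) state the following. Each of
$$
\sup_{E\in\mathcal S}\frac{P_f(E)-P_n(E)}{\sqrt{P_f(E)}},\qquad\sup_{E\in\mathcal S}\frac{P_n(E)-P_f(E)}{\sqrt{P_n(E)}}
$$
exceeds $t$ with probability at most $4\mathfrak s_{\mathcal S}(2n)e^{-nt^2/4}$. Consequently,
$$
\mathbb P_f\{f\text{ does not fit }\mathcal S\}\le n^{-3q}. \tag{4.1}
$$
If $f$ and $g$ both fit $\mathcal S$ and $t=t_n(\mathcal S)$, then for every $E\in\mathcal S$,
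$$
\Big|\int_E(f-g)\Big|\le4t\Big(\sqrt{P_f(E)}+\sqrt{P_g(E)}\Big)\le8t\sqrt{P_f(E)}+16t^2. \tag{4.2}
$$

We also use the multivariate Remez inequality (Brudnyi and Ganzburg, 1973). If $\Pi$ is a polynomial of degree $m$ and $E$ is a subset of positive measure of a box $R\subset\mathbb R^k$, then $\max_R|\Pi|\le(4k|R|/|E|)^m\sup_E|\Pi|$. Hence there is $\tau=\tau(d,\mathfrak b)\in(0,1/2)$ such that, for $k\le d$ and $m\le d\mathfrak b$,
$$
\big|\{x\in R:|\Pi(x)|<2\tau\max\nolimits_R|\Pi|\}\big|\le2^{-d-2}|R|. \tag{4.3}
$$

The following lemmas are proved in the Appendix.

**Lemma 1.** *Let $g\in\mathbb H(\beta,L)$, and let $R$ be a box with side lengths $l_i>0$. There is a polynomial, of degree at most $m_i$ in $x_i$, that differs from $g$ on $R$ by at most $CL\sum_il_i^{\beta_i}$.*

**Lemma 2.** *For $0<\varepsilon\le1$, the class $\mathbf F_r$ has an $\varepsilon$-net in sup-norm with at most $\exp\{C\varepsilon^{-r}\ln(2/\varepsilon)\}$ elements.*

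For a box $W$ centred at the origin, put $U_Wg(z)=|W|^{-1}\int_Wg(z+t)\,dt$. Set
$$
N=(1+2^{\mathfrak b})^d,\qquad\delta=\frac1{20(1+N)^2}.
$$
A *filter on $W$* is an operator $M=\sum_kc_kU_{W_k}$, where the $W_k\subseteq W$ are centred boxes and $\sum_k|c_k|\le N$. Filters are convolutions, so they commute.

**Lemma 3.** *Let $f\in\mathbf M^\flat(\vartheta)$, $a=f(x)>0$ and $\eta\in(0,1]$. There are a centred box $W$ and a filter $M$ on $W$, all of whose boxes have volume at least $c(\vartheta)\eta^\rho a^\sigma$, such that the following holds for every box $B$ containing $x$.*

*(i) If $f\le5a$ on $B$, then $|f(z+t)-f(z)|\le\delta^2a$ for all $z\in B$ and $t\in W$.*

*(ii) If $a/2\le f\le2a$ on $B$, then $|(I-M)\ln f(z)|\le\delta^2\eta$ whenever $z+W\subseteq B$.*

### 4.2. Comparison of two densities

The following proposition is the main step. Its proof uses the Möbius inversion behind the Hammersley–Clifford theorem (Grimmett, 1973). Because of the zeros, we apply the inversion only at random nearby points, where (4.3) provides positivity.

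**Proposition 1.** *Suppose that $f,g\in\mathbf M_r$ both fit $\mathcal S_0$. Put $\kappa=(w(A)-r-1)_+$. Then*
$$
|f-g|^{2+r}\,(f\vee g)^\kappa\le C\nu\qquad\text{everywhere on }\mathbb R^A.
$$

**Proof.** $1^0$. Write $D=f-g$ and $s=w(A)$, and suppose that $D\not\equiv0$. Let $x^*$ maximize the left-hand side. By symmetry we may assume that $\varepsilon:=D(x^*)>0$.

For $t>0$, let $R(t)$ be the box centred at $x^*$ with side lengths $c_0t^{w_i}$. By Lemma 1 we can fix $c_0$ so that, for every $t$, both $f$ and $D$ are within $t$ of polynomials on $R(t)$. Put
$$
K=(2/\tau)^\kappa,\qquad\theta=\frac{\tau^3}{64\cdot3^dK^2},\qquad R=R(\theta\varepsilon),\qquad a=\max_Rf,\qquad R'=R(\theta a).
$$
Then $\varepsilon\le f(x^*)\le a\le L$ and $R\subseteq R'$. It therefore suffices to prove
$$
\varepsilon^{2+r}a^{s-r-1}\le C\nu. \tag{4.4}
$$
Choose polynomials $Q$ and $\Pi$, of degree at most $d\mathfrak b$, with
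$$
|D-Q|\le\theta\varepsilon\ \text{ on }R,\qquad|f-\Pi|\le\theta a\ \text{ on }R'.
$$
Then $\max_R|Q|\ge\varepsilon/2$ and $\max_R|\Pi|\ge a/2$.

$2^0$. Suppose that $\varepsilon>\theta a$. By (4.3), one of the two sets $\{x\in R:\pm Q(x)\ge\tau\varepsilon\}$ has measure at least $|R|/4$. This set belongs to $\mathcal S_0$. On it, $\pm D\ge\tau\varepsilon/2$ and $f\le\varepsilon/\theta$. By (4.2),
$$
\varepsilon|R|\le C\sqrt{\nu\varepsilon|R|}+C\nu.
$$
Since $|R|=c\varepsilon^s$, we get $\varepsilon^{1+s}\le C\nu$. As $a$ and $\varepsilon$ are comparable, (4.4) follows. From now on we assume $\varepsilon\le\theta a$.

$3^0$. Let $z\in R'$ satisfy $\Pi(z)\ge\tau a$. Then $f(z)\ge\tau f(x^*)/2$, so the choice of $x^*$ gives $|D(z)|\le K\varepsilon$. Hence $f(z)$ and $g(z)$ are both within $2K\theta a\le\Pi(z)/2$ of $\Pi(z)$. In particular they are positive. For $u=\ln f-\ln g$, the mean value theorem gives
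$$
\Big|u(z)-\frac{D(z)}{\Pi(z)}\Big|\le\frac{4K^2\theta}{\tau^2}\,\frac\varepsilon a. \tag{4.5}
$$

$4^0$. Draw $x$ uniformly from $R$ and, independently, $y$ uniformly from $R'$. For $S\subseteq A$, the point $z_S$ is uniform on a box $R_S$ with $R\subseteq R_S\subseteq R'$. Call the pair $(x,y)$ *good* if
$$
|Q(x)|\ge\tau\varepsilon\qquad\text{and}\qquad\Pi(z_S)\ge\tau a\quad\forall S\subseteq A.
$$
Apply (4.3) to $Q$ on $R$ and to $\Pi$ on each $R_S$. Since $\Pi\ge-\theta a>-\tau a$ on $R'$, the pair is good with probability at least $1-(2^d+1)2^{-d-2}\ge1/2$.

For a good pair, (1.2) applies to both densities. Möbius inversion gives
$$
u(x)=\sum_{T\in\mathcal C_r}\sum_{S\subseteq T}(-1)^{|T\setminus S|}u(z_S)=\sum_{S\in\mathcal C_r}c_S\,u(z_S),
$$
with fixed coefficients satisfying $\sum|c_S|\le3^d$. Moreover, $\operatorname{sgn}(Q(x))D(x)\ge\tau\varepsilon/2$ and $\Pi(x)\le2a$. Using (4.5) on both sides of the identity, we obtain
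$$
\operatorname{sgn}(Q(x))\sum_{S\in\mathcal C_r}c_S\frac{D(z_S)}{\Pi(z_S)}\ge\frac{\tau\varepsilon}{4a}-(3^d+1)\frac{4K^2\theta\varepsilon}{\tau^2a}\ge\frac{\tau\varepsilon}{8a}.
$$

$5^0$. Integrate the last inequality over the good pairs. By Fubini's theorem, there are $S\in\mathcal C_r$, a sign, and a value of the remaining coordinates $(x_{A\setminus S},y_S)$ such that
$$
\Big|\int_E\frac D\Pi\Big|\ge c\,\frac\varepsilon a\,|R_S|. \tag{4.6}
$$
Here $E$ is the set of $z_S\in R_S$ for which the pair is good and $Q(x)$ has the chosen sign.

Once the remaining coordinates are fixed, every condition defining $E$ is a polynomial inequality in $z_S$. Thus $E_v=E\cap\{\Pi\le1/v\}$ belongs to $\mathcal S_0$ for all $v>0$. By $3^0$, we have $f\vee g\le2/v$ on $E_v$. Therefore (4.2) gives
$$
\Big|\int_E\frac D\Pi\Big|=\Big|\int_0^{1/(\tau a)}\int_{E_v}D(z)\,dz\,dv\Big|
\le C\int_0^{1/(\tau a)}\sqrt{\frac{\nu|R_S|}{v}}\,dv\le C\sqrt{\frac{\nu|R_S|}a}.
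$$
Together with (4.6), this yields $\varepsilon^2|R_S|/a\le C\nu$. Finally,
$$
|R_S|=c\,(\varepsilon/a)^{w(S)}a^s\ge c\,(\varepsilon/a)^ra^s,
$$
and (4.4) follows. ∎

### 4.3. Proof of Theorem 1

$1^0$. Fix a component $A$ and put $r=\rho_A$. Fixing the other coordinates in (1.2) or (1.1) shows that $f_A\in\mathbf M_r$ or $f_A\in\mathbf F_r$, respectively.

There are $O(\ln n)$ test families. By (4.1), $f_A$ fits all of them outside an event of probability at most $Cn^{-2q}$. That event contributes at most $Cn^{-2}$ to the risk, because all functions involved are bounded and, for finite $p$, supported in the unit cube. For the same reason, the error of the product is at most $C\sum_A\|\widehat f_A-f_A\|_p$.

Off the exceptional event, $\widehat f_A$ fits the tests and lies in the same class as $f_A$, since the classes are nested. Write $f,g$ for $f_A,\widehat f_A$, and put $D=f-g$ and $p_*=2+r$.

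Since $|D|\le f\vee g$, Proposition 1 gives $\|D\|_\infty^{p_*+\kappa}\le C\nu$. As $p_*+\kappa=\max(2+r,1+w(A))$, the sup-norm bound follows.

$2^0$. Let $p<\infty$. By Lemma 2, $t_n^2(\mathcal S_{r,j})\le C\varepsilon_j^{-r}\nu$. Consider the sets
$$
G_{j,k}=\{5\varepsilon_j\le D<10\varepsilon_j,\ \varepsilon_k/2<f\le\varepsilon_k\},\qquad0\le j\le k\le J.
$$
They cover $\{D\ge5/n\}$. Approximating $f$ and $g$ by elements of the $\varepsilon_j$-net, we find a set $E\in\mathcal S_{r,j}$ that contains $G_{j,k}$ and on which $D\ge\varepsilon_j$ and $g\le f\le3\varepsilon_k$. The first inequality in (4.2) gives $\varepsilon_j|E|\le C(\varepsilon_j^{-r}\nu\,\varepsilon_k|E|)^{1/2}$. Hence
$$
|G_{j,k}|\le C\nu\,\varepsilon_k\,\varepsilon_j^{-p_*}.
$$
Sum over $j$ and $k$, and then exchange the roles of $f$ and $g$. This gives
$$
\int_{\{|D|\ge5/n\}}\frac{|D|^{p_*}}{f\vee g}\le C\nu\ln^2n. \tag{4.7}
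$$

$3^0$. Let $p\ge p_*$. At a point where $f\vee g=a>0$, Proposition 1 gives
$$
a|D|^{p-p_*}\le C\min\big\{a^{1+p-p_*},\ a(\nu a^{-\kappa})^{(p-p_*)/p_*}\big\}.
$$
The two expressions agree at $a_0=\nu^{1/(p_*+\kappa)}$. The first is increasing in $a$ and the second is monotone. Their minimum over $0<a\le L$ is therefore largest at $a_0$ or at $L$. By (4.7),
$$
\|D\|_p^p\le(5/n)^p+C\ln^2n\,\max\Big\{\nu^{p/p_*},\ \nu^{(p+\kappa+1)/(p_*+\kappa)}\Big\}.
$$
If $\kappa=0$, the first term of the maximum dominates. If $\kappa>0$, the second exponent equals $(p+w(A)-r)/(1+w(A))$. Since $p>2$ and $\alpha_p\le1/2$, we obtain $\|D\|_p\le Cn^{-\alpha_p}(\ln n)^{3/2}$.

At $p=p_*$ the first term always dominates. For $p<p_*$ we conclude from $\|D\|_p\le\|D\|_{p_*}$. ∎

### 4.4. Proof of Theorem 2

$1^0$. Fix a component $A$ and a set $S\in\mathcal C$ with $S\subseteq A$ and $w(S)=\rho_A=:r$. Put $s=w(A)$.

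Let $\chi$ be a density supported in $[0,1]$ that equals one on $[1/3,2/3]$ and is the $\mathfrak b$-th power of a nonnegative smooth function. Then
$$
|\chi^{(k)}|\le C\chi^{1-k/\beta_i},\qquad 1\le k\le m_i. \tag{4.8}
$$
Put $\chi_0(t)=2\chi(2t)$. Under every hypothesis, the coordinates outside $A$ are independent with density $\chi_0$. It remains to define the density on $\mathbb R^A$.

Let $0<\varepsilon\le a\le1$. Put $H_i=1/2$ for $i\in S$ and $H_i=a^{w_i}/2$ for $i\in A\setminus S$. Define $\xi_i(t)=\chi((t-1/2)/H_i)$.

The cube $[2/3,5/6]^S$ contains $Z=\prod_{i\in S}\lfloor\varepsilon^{-w_i}\rfloor\asymp\varepsilon^{-r}$ boxes with disjoint interiors and side lengths $\varepsilon^{w_i}/6$. Fix a smooth function $\zeta$, supported in $(0,1)$, with $\int\zeta=0$ and $\|\zeta\|_\infty=1$. Let $\pi_k$ be the tensor power of $\zeta$, rescaled to the $k$-th box. For $v\in\{0,1\}^Z$, define
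$$
f_v(x)=(1-\mu)\prod_{i\in A}\chi_0(x_i)+b_v(x_S)\prod_{i\in A\setminus S}\xi_i(x_i),
$$
where
$$
b_v=a\prod_{i\in S}\xi_i+\frac\varepsilon2\sum_kv_k\pi_k,\qquad\mu=a\prod_{i\in A}H_i.
$$
Each $f_v$ is a probability density.

$2^0$. In every direction $i$, each term of $f_v$ has amplitude at most $C$ times the $\beta_i$-th power of its width. Hence $f_v\in\mathbb H(\beta_A,L_0)$, with $L_0$ independent of $a$, $\varepsilon$ and $v$.

After enlarging $L_0$, condition (3.1) holds as well. For the perturbation terms in a direction $i\in S$, this follows from $b_v\ge a/2\ge\varepsilon/2$ on the supports of the $\pi_k$. In all other cases it follows from (4.8).

To check (1.1), observe that $f_v$ is the product of the following functions:

* $(1-\mu)\prod_{i\in S}\chi_0(x_i)+b_v(x_S)$;
* $\chi_0(x_i)+\xi_i(x_i)$, for each $i\in A\setminus S$;
* $\mathbf 1\{(x_i-1/2)(x_j-1/2)>0\}$, for each edge $\{i,j\}\in\mathcal C$ in $A$.

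Indeed, $A$ is connected, so the indicators force all coordinates to lie on the same side of $1/2$. Thus all our hypotheses belong to $\mathbf F\cap\mathbf M^\flat$.

$3^0$. Let $|\cdot|_1$ denote the $\ell_1$-norm. Direct integration gives
$$
\mathrm{KL}(f_v,f_0)\le\int\frac{(f_v-f_0)^2}{f_0}\le C|v|_1\,\varepsilon^{2+r}a^{s-r-1},
$$
and, for $v\ne v'$,
$$
\|f_v-f_{v'}\|_p\ge c\,\varepsilon\big(|v-v'|_1\,\varepsilon^ra^{s-r}\big)^{1/p}.
$$

We use Theorem 2.5 of Tsybakov (2009). It states that the minimax risk is at least $c\Delta$ if there are hypotheses $f_0,\dots,f_m$, with $m\ge2$ and mutual distances at least $\Delta$, such that $n\,\mathrm{KL}(f_j,f_0)\le(\ln m)/10$ for all $j$. We apply it once with $a=1$ and once with $a=\varepsilon$.

For $p=\infty$, take $v=0$ and the $Z$ unit vectors. Define $\varepsilon$ by $\varepsilon^{2+r}a^{s-r-1}=c'\nu$. Since $\ln Z\asymp\ln n$, the theorem applies for small $c'$. It gives the lower bounds $c\nu^{1/(2+r)}$ and $c\nu^{1/(1+s)}$.

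For $p<\infty$, the Varshamov–Gilbert bound provides, besides $0$, at least $2^{Z/8}$ vectors, with all mutual distances at least $Z/8$. Define $\varepsilon$ by $\varepsilon^{2+r}a^{s-r-1}=c'/n$. The resulting lower bound is $c\,\varepsilon a^{(s-r)/p}$. For the two choices of $a$ it equals
$$
cn^{-1/(2+r)}\qquad\text{and}\qquad cn^{-(1+(s-r)/p)/(1+s)}.
$$
Taking the maximum over $A$ completes the proof. ∎

### 4.5. Proof of Theorem 3

We compare densities with different structures and different smoothness. The use of two commuting filters follows Goldenshluger and Lepski (2011). Here the filters act on logarithms, and the error of linearization is absorbed in $\|f-g\|_\infty$.

**Proposition 2.** *There is a function $\Lambda(\vartheta)\ge1$, depending also on $d,\mathfrak b,q$, with the following property. If $f\in\mathbf M^\flat(\vartheta)$ and $g\in\mathbf M^\flat(\vartheta')$ both fit $\mathcal B$, then*
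$$
\|f-g\|_\infty\le\max\{\Lambda(\vartheta)\varphi_n(\vartheta),\ \Lambda(\vartheta')\varphi_n(\vartheta')\}.
$$

**Proof.** $1^0$. Put $D=f-g$ and suppose that $\varepsilon=\|D\|_\infty>0$. By symmetry we may assume that $D(x)=\varepsilon$ at some point $x$. Let $a=f(x)\ge\varepsilon$ and $\eta=\varepsilon/a$.

We shall find a box $R$ such that
$$
f\vee g\le5a\ \text{ on }R,\qquad\Big|\int_RD\Big|\ge\frac{\varepsilon|R|}{2N(N+2)}, \tag{4.9}
$$
and such that, for one of the two parameters $\vartheta,\vartheta'$,
$$
|R|\ge c\,\eta^\rho a^\sigma,\qquad a\le5L^d. \tag{4.10}
$$
In (4.10), $c$, $\rho$, $\sigma$ and $L$ depend on that parameter alone.

Apply Lemma 3 to $f$ at $x$ to obtain $W$ and $M$. Part (i), with $B=\{x\}$, gives $|f-a|\le\delta^2a$ on $x+W$. Let $x'$ maximize $g$ on $x+W$, and put $a'=g(x')$. Then $a-\varepsilon\le a'\le3a$.

If $a'<\varepsilon/4$, then $D\ge\varepsilon/2$ on $x+W$, and we take $R=x+W$. Assume therefore that $a'\ge\varepsilon/4$, which implies $a\le5a'$.

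Apply Lemma 3 to $g$ at $x'$, with the same $\eta$, to obtain $W'$ and $M'$. Part (i), applied on the box $x+W$, gives
$$
|g(z+t)-g(z)|\le3\delta^2a,\qquad z\in x+W,\quad t\in W'. \tag{4.11}
$$
Hence $g\le4a$ and $f\le5a$ on the box $B=x+W+W'$.

$2^0$. Suppose that $\varepsilon>\delta a$. In this case replace $M,M'$ by $U_W,U_{W'}$. Lemma 3(i) for $f$ on $B$, together with (4.11), gives
$$
|(I-M)(I-M')D(x)|\le8\delta^2a\le\varepsilon/2.
$$

Now suppose that $\varepsilon\le\delta a$. Then $|g-a|\le2\delta a$ on $x+W$. By (4.11), both $f$ and $g$ are within $4\delta a$ of $a$ on $B$. Lemma 3(ii) applies to both densities and gives
$$
|(I-M)(I-M')(\ln f-\ln g)(x)|\le2(1+N)\delta^2\varepsilon/a.
$$
By the mean value theorem, $|a(\ln f-\ln g)-D|\le8\delta\varepsilon$ on $B$. So in this case too,
$$
|(I-M)(I-M')D(x)|\le10(1+N)^2\delta\varepsilon=\varepsilon/2.
$$

$3^0$. In both cases, $|(M+M'-M'M)D(x)|\ge\varepsilon/2$. This quantity is a signed mixture, of total mass at most $N(N+2)$, of averages of $D$ over translates of the boxes of $M$ and $M'$. All these translates lie in $B$, so one of them satisfies (4.9). It satisfies (4.10) by Lemma 3 and the inequality $a\le5a'$.

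Since $t_n^2(\mathcal B)\le C(d,q)\nu$, inequalities (4.2) and (4.9) give $\varepsilon^2|R|/a\le C(d,\mathfrak b,q)\nu$. By (4.10),
$$
\varepsilon^{2+\rho}a^{\sigma-\rho-1}\le C\nu.
$$
Use $a\ge\varepsilon$ if $\sigma\ge\rho+1$, and $a\le5L^d$ otherwise. We get $\varepsilon^{\max(2+\rho,1+\sigma)}\le C\nu$. The exponent and the constant involve only one of $\vartheta,\vartheta'$, which proves the proposition. ∎

**Proof of the theorem.** Let $f\in\mathbf M^\flat(\vartheta)$ and $n\ge L^d$. If $f$ fits $\mathcal B$, the selected index satisfies $2^j\le2\Lambda(\vartheta)\varphi_n(\vartheta)$. By Proposition 2, the selected density is within $2\Lambda(\vartheta)\varphi_n(\vartheta)$ of $f$. Truncation at $n$ does not increase this distance.

By (4.1), the complementary event has probability at most $n^{-3q}$. The error on it is at most $n$, so it contributes at most $n^{-2}$ to the risk. This proves the upper bound. The lower bound was proved in Section 4.4, where the hypotheses belong to $\mathbf M^\flat(\vartheta)$. ∎

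## 5. Appendix

### 5.1. Proof of Lemma 1

Fix $m_i+1$ distinct nodes in $[0,1]$ and map them affinely to the $i$-th side of $R$. Let $\mathcal I_i$ be Lagrange interpolation in $x_i$ at these nodes. Its norm on bounded functions does not depend on $R$. It reproduces the Taylor polynomial of degree $m_i$, so $|g-\mathcal I_ig|\le CLl_i^{\beta_i}$ on $R$. The identity
$$
I-\mathcal I_1\cdots\mathcal I_d=\sum_i\mathcal I_1\cdots\mathcal I_{i-1}(I-\mathcal I_i)
$$
shows that $\mathcal I_1\cdots\mathcal I_dg$ has the required accuracy. ∎

### 5.2. Proof of Lemma 2

Divide the $i$-th side of $[0,1]^A$ into $\lceil\varepsilon^{-w_i}\rceil$ equal intervals. Place in each interval the nodes used in Section 5.1, and let $\Gamma$ be the resulting product grid. By the proof of Lemma 1, two members of $\mathbf F_r$ that differ by at most $\varepsilon$ on $\Gamma$ differ by at most $C\varepsilon$ everywhere.

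It therefore suffices to count the possible vectors $(\lfloor f(z)/\varepsilon\rfloor)_{z\in\Gamma}$. Such a vector is determined by the truth values of the inequalities
$$
f(z)\ge l\varepsilon,\qquad z\in\Gamma,\quad 1\le l\le L/\varepsilon.
$$
Their number is $K\le C\varepsilon^{-w(A)-1}$.

The restriction of $f$ to $\Gamma$ is determined by the values of its factors on the projections of $\Gamma$. There are $k\le C\varepsilon^{-r}$ such values, and at most $2^k$ ways to specify which of them vanish. Once this is specified, each of our inequalities is either false or linear in the logarithms of the remaining values.

A system of $K$ linear inequalities in at most $k$ variables has at most $(K+1)^k$ truth patterns. The total count is thus at most $(2K+2)^k$. Rescaling $\varepsilon$ by a constant gives the lemma. ∎

### 5.3. Proof of Lemma 3

$1^0$. Put $a_A=f_A(x_A)$, so that $a=\prod_Aa_A$. Let $W=\prod_i[-H_i,H_i]$, where $H_i=\lambda a_A^{w_i}$ for $i\in A$, and $\lambda=\lambda(\vartheta)\le1$ is chosen below. Since $a_A\le L$ and $w(A)\le\sigma$, we have $|W|\ge c(\vartheta)a^\sigma$.

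If $z\in B$, then the point that agrees with $z$ on $A$ and with $x$ elsewhere also lies in $B$. The value of $f$ at this point is $af_A(z_A)/a_A$. Thus any upper or lower bound for $f/a$ on $B$ also holds for each $f_A/a_A$.

$2^0$. Suppose that $f_A(z_A)\le b$ and $|t|\le\lambda b^{w_i}$. Taylor's formula and (3.1) give
$$
|f_A(z_A+te_i)-f_A(z_A)|\le L\sum_{k=1}^{m_i}b^{1-kw_i}|t|^k+L|t|^{\beta_i}\le\mathfrak bL\lambda^{\beta_i\wedge1}b.
$$
Under the assumption of (i), we have $f_A\le5a_A$ on $B$. Apply the last bound with $b=6a_A$, one coordinate at a time. For small $\lambda$, a shift by $t\in W$ keeps each factor below $6a_A$ and changes it by at most $\delta^2a_A/(d6^d)$. This proves (i).

$3^0$. Put $h_i=\lambda'\eta^{w_i}H_i/\mathfrak b$, where $\lambda'=\lambda'(\vartheta)\le1$ is chosen below. Let $U_{i,h}$ denote averaging over $[-h,h]$ in direction $i$. Define
$$
U_i=U_{i,H_i},\qquad K_i=\sum_{j=1}^{\mathfrak b}(-1)^{j+1}\binom{\mathfrak b}{j}U_{i,jh_i},
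$$
$$
M=\sum_{T\in\mathcal C}\ \prod_{i\in T}(K_i-U_i)\prod_{i\notin T}U_i.
$$
Expanding the products shows that $M$ is a filter on $W$, with coefficients of total size at most $(1+2^{\mathfrak b})^d$. Each of its boxes differs from $W$ only in the directions of some $T\in\mathcal C$. Its volume is therefore at least $c\,\eta^{w(T)}|W|\ge c(\vartheta)\eta^\rho a^\sigma$.

Assume the hypothesis of (ii), and let $z+W\subseteq B$. The operators $K_i$ and $U_i$ have total mass one. For $T\notin\mathcal C$, the corresponding product, applied to $\ln f$ at $z$, is thus an integral of the sums in (1.2) and vanishes. We may therefore sum over all $T\subseteq\{1,\dots,d\}$, which gives
$$
M\ln f(z)=K_1\cdots K_d\ln f(z).
$$

Consider a segment of $z+W$ in direction $i\in A$, and measure length along it in units of $a_A^{w_i}$. In these units the segment has length at most two, and $f_A/a_A$ takes values in $[1/2,2]$ on it. By (3.1) and the Hölder condition, $f_A/a_A$ has Hölder norm of order $\beta_i$ at most $C(\vartheta)$ there. The same is then true of its logarithm.

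The operator $I-K_i$ is an average of finite differences of order $\mathfrak b>m_i$, with step at most $h_i$. Hence, at the midpoint of any full segment of $z+W$ in direction $i$,
$$
|(I-K_i)\ln f|\le C(\vartheta)\,h_i^{\beta_i}/a_A\le C(\vartheta)(\lambda')^{\beta_i}\eta.
$$
Telescope $I-K_1\cdots K_d$ as in Section 5.1 and take $\lambda'$ small enough. This proves (ii). ∎
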